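\documentclass{amsart}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{questions*}{Questions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\T}{\otimes}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
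\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\ho{ho}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Mod{Mod}
\newcommand{\M}[1]{#1\text{-}\operatorname{Mod}_{\K}}
\usepackage{hyperref}

\begin{document}

\title{Auslander--Goldman theory in stable symmetric monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable algebra over a commutative ring is Azumaya over its centre, and the centre is again separable. Ramzi asked whether these two theorems of Auslander and Goldman hold in homotopical algebra. We prove both over every commutative ring spectrum, with no finiteness hypothesis on the algebra, and also in equivariant, chromatic and geometric settings. The same argument shows that commutative separable algebras over a commutative ring spectrum have finite degree. Finally, we show that both theorems fail in general tensor-triangulated categories, even for dualizable algebras.
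\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A finite-dimensional algebra over a field is separable when it becomes a product of matrix algebras over the algebraic closure. Auslander and Goldman~\cite{AG} extended this notion to algebras over any commutative ring $R$, and showed that it breaks into two halves. If $A$ is a separable $R$-algebra with centre $Z$, then $Z$ is separable over $R$, and $A$ is an \emph{Azumaya algebra} over $Z$. In particular, $A$ is finitely generated projective over $Z$ and $A\T_Z A^{\op}\cong \End_Z(A)$. The study of separable algebras is thereby reduced to Galois theory and the Brauer group.

The definition of separability makes sense in any symmetric monoidal category $(\K,\T,\1)$: a monoid $A$ is \emph{separable} if its multiplication splits as a map of bimodules. We say \emph{algebra} for a monoid and reserve the word \emph{ring} for a commutative one. Both halves of the classical theory have been developed in stable homotopy theory and tensor triangular geometry. Separable rings include the Galois extensions of Rognes~\cite{rognes} and the rings which govern restriction to subgroups~\cite{bds}; their general theory is due to Balmer~\cite{bsep,bdeg} and Pauwels~\cite{pauwels}. Azumaya algebras over ring spectra were introduced in~\cite{brs}. The theorem which joins the two halves has been missing, since its classical proof goes through maximal ideals. Ramzi~\cite[Questions~6.1 and~6.14]{ramzi} posed the problem as follows.

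\begin{questions*}
Is the centre of a separable algebra separable? Is a separable algebra with centre $\1$ an Azumaya algebra?
\end{questions*}

To our knowledge, the best results so far are those of~\cite[Th.D, Th.E]{ramzi}. There, the first question is answered positively for almost perfect algebras over connective commutative ring spectra, for $K(n)$-local spectra, and for $K(n)$-local modules over Morava $E$-theory. The second is answered positively for \emph{dualizable} algebras over a class of ring spectra containing the connective ones and those of chromatic homotopy theory. A version for simplicial algebras appears in~\cite{hszz}.

In this paper we settle both questions. The positive part is Theorem~\ref{th:main}.

\begin{theorem*}
Let $R$ be any commutative ring spectrum and $A$ any separable $R$-algebra. Then the centre $Z(A)$ is separable of finite degree, and $A$ is Azumaya over $Z(A)$. The same holds $K(n)$-locally and $T(n)$-locally, in genuine $G$-spectra for a finite group $G$, in the stable module category of a finite group scheme, and over quasi-compact spectral schemes and algebraic stacks.
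\end{theorem*}

Here the dualizability of $A$ over its centre is part of the conclusion. Apart from the finiteness of the degree, the theorem extends to arbitrary spectral prestacks (Corollary~\ref{cor:limits}).

The degree in question is the one defined by Balmer~\cite{bdeg}, who asked whether it is always finite and proved that it is in several categories of compact objects. G\'omez~\cite{gomez} found rings of infinite degree by means of infinite products of categories. For modules over ring spectra the possibility remained, and the classification of Naumann and Pol~\cite[Th.B]{np} is stated modulo the existence of such rings. Our theorem removes that proviso.

Our bound on the degree uses the splitting tower, as does the quasi-Galois theory of Pauwels. She shows that a separable ring $A$ of finite degree is split by quasi-Galois rings at the top of its splitting tower $A^{[1]}\to A^{[2]}\to\cdots$, see~\cite[\S6]{pauwels}. She also shows that a quasi-Galois ring with separability element $e$ satisfies the \emph{orthogonality relation}
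$$\mu(1\T\gamma)e=\delta_{1,\gamma}$$
for all $\gamma$ in its group, see~\cite[Lem.5.3]{pauwels}. We use similar relations as an obstruction. On the $n$-th ring of the tower, the $n!$ permutations of $n$ copies of $e$ satisfy an orthogonality relation (Proposition~\ref{prop:orthcomm}). If some integral combination of them vanishes, with coefficient $1$ on the identity, then $A^{[n]}$ must be zero. For a noncommutative algebra we have no such tower, but the relation survives modulo an ideal $\dd(A)$ (Proposition~\ref{prop:orth}). The same vanishing then puts $1$ in $\dd(A)$, and Theorem~\ref{th:criterion} shows this is equivalent to the conclusion of Auslander and Goldman. It remains to find such linear relations between permutations. Proposition~\ref{prop:thick} provides them on the tensor powers of every perfect module.

Several other ideas are borrowed. Deriving the Azumaya property from a multilinear identity is in the spirit of the Artin--Procesi theorem, see~\cite{schelter}. Relations between permutations are an integral form of Schur-finiteness, which was studied over $\mathbb Q$ by Deligne~\cite{deligne} and Mazza~\cite{mazza}. To work over $\Z$, we use Latyshev's proof~\cite{latyshev} of Regev's codimension bound~\cite{regev}.

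Some hypothesis on the category is needed. We end the paper with Theorem~\ref{th:counter}, which answers both questions negatively in the generality in which they were asked.

\begin{theorem*}
Let $k$ be a field. There are $k$-linear stable symmetric monoidal $\infty$-categories $\cat C_1$ and $\cat C_2$, in which every object is dualizable, such that $\cat C_1$ contains a separable algebra with centre $\1$ that is not Azumaya, and $\cat C_2$ contains a separable algebra whose centre is not separable.
\end{theorem*}

\section{Separable Algebras and Their Centres}

\begin{notation}
We fix an additive, idempotent-complete symmetric monoidal category $(\K,\T,\1)$ whose tensor product is additive in each variable. A permutation $\sigma\in S_n$ acts on the $n$-th tensor power of an object by
$$x_1\T\dots\T x_n\longmapsto x_{\sigma(1)}\T\dots\T x_{\sigma(n)},$$
and we extend this action linearly to $\Z[S_n]$. For a morphism $u:\1\to X\T Y$, we write $u^{(n)}:\1\to X^{\T n}\T Y^{\T n}$ for $u^{\T n}$ followed by the evident shuffle.
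\end{notation}

\begin{notation}
We describe morphisms by formulas in which each variable occurs exactly once in every term. For an algebra $(A,\mu,\eta)$, juxtaposition stands for $\mu$ and $1$ stands for $\eta$; reordering the variables stands for the symmetry of $\K$. A morphism $\1\to A\T A$ is written $u\T v$, as in Sweedler's notation, without implying that it is decomposable. For example, $x\mapsto uxv$ is the composite
$$A\xrightarrow{(u\T v)\T 1_A}A^{\T3}\xrightarrow{(23)}A^{\T 3}\xrightarrow{\mu(\mu\T1)}A.$$
The same convention applies to morphisms from $\1$ to longer tensor products. Substituting one formula into another amounts to tensoring and composing morphisms, so computations in this notation are valid in $\K$.
\end{notation}

\begin{definition}
An algebra $A$ in $\K$ is \emph{separable} if there is a morphism $e=a\T b:\1\to A\T A$ such that
\begin{equation}\label{eq:sep}
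ab=1\qquad\text{and}\qquad xa\T b=a\T bx .
\end{equation}
Equivalently, $x\mapsto xa\T b$ is a bimodule section of $\mu$. We fix such a \emph{separability element} $e$, and write $a_i\T b_i$ for different copies of it. We define $E:A\to A$ by $E(x)=axb$.
\end{definition}

\begin{lemma}\label{lem:centre}
The morphism $E$ is idempotent. A morphism $z:W\to A$ factors through its image $Z(A)$ if and only if $zy=yz$ as morphisms $W\T A\to A$. The summand $Z(A)$ is a commutative subalgebra of $A$, and $E$ is $Z(A)$-linear.
\end{lemma}

\begin{proof}
By~\eqref{eq:sep}, we have $yE(x)=yaxb=axby=E(x)y$. If $zy=yz$, then $E(zy)=azyb=zE(y)$, and in particular $E(z)=zab=z$. All the statements follow.
\end{proof}

\begin{definition}
We call $Z(A)$ the \emph{centre} of $A$, and say $A$ is \emph{central} if $\eta:\1\to Z(A)$ is an isomorphism. In that case $E=\eta\varphi$ for a morphism $\varphi:A\to\1$ with $\varphi\eta=1$. A central separable algebra $A$ is \emph{Azumaya} if it is dualizable and the algebra morphism
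$$\Theta:A\T A^{\op}\longrightarrow \underline{\End}(A)=A\T A^\vee,\qquad y\T z\longmapsto(x\mapsto yxz),$$
is an isomorphism.
\end{definition}

The usual definition of an Azumaya algebra also includes a faithfulness condition. It holds automatically here, because $\1$ is a direct summand of $A$.

\begin{remark}\label{rem:basechange}
Suppose $Z=Z(A)$ is separable. The category $\cat L=\M Z$ of $Z$-modules in $\K$ is then idempotent-complete and symmetric monoidal, with unit $Z$, and the projections $X\T Y\to X\T_ZY$ are split epimorphisms; see~\cite[\S1]{bdeg} or~\cite[\S1]{pauwels}. By Lemma~\ref{lem:centre}, $A$ is an algebra in $\cat L$. A morphism $\1\to A^{\T n}$ in $\K$ induces a morphism $Z\to A^{\T_Zn}$ in $\cat L$, which satisfies every formula the original one did. In particular, $A$ is a central separable algebra in $\cat L$, with the same idempotent $E$. We say $A$ is \emph{Azumaya over its centre} if it is Azumaya in $\cat L$.
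\end{remark}

\begin{remark}\label{rem:infty}
Nothing is lost by working in a homotopy category. Let $\K=\ho\cat C$ for an idempotent-complete stable symmetric monoidal $\infty$-category $\cat C$; we always assume that the tensor product is exact in each variable. By~\cite[Th.A]{ramzi}, a separable algebra in $\K$ lifts to a separable $\mathbb E_1$-algebra in $\cat C$, uniquely up to equivalence, and its modules in $\K$ form the homotopy category of its modules in $\cat C$. By~\cite[Th.B]{ramzi}, the forgetful functor from separable $\mathbb E_\infty$-algebras to homotopy commutative separable $\mathbb E_1$-algebras is an equivalence. Since $e$ exhibits the bimodule $A$ as a retract of $A\T A$, the $\mathbb E_1$-algebra of bimodule endomorphisms of $A$ is the summand $Z(A)$. Our definitions thus agree with those of~\cite[\S6]{ramzi}.
\end{remark}

\section{The Azumaya Property}

Let $A$ be a separable algebra in $\K$. We reduce both questions to a statement about one ideal in the ordinary ring $\Hom(\1,A)$.

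\begin{definition}
We write $\dd(A)$ for the set of morphisms $d:\1\to A$ for which there exists $p\T q\T r:\1\to A^{\T3}$ such that
$$dx=p\,E(qxr)$$
as morphisms $A\to A$.
\end{definition}

\begin{lemma}\label{lem:ideal}
The set $\dd(A)$ is an additive group. If $d\in\dd(A)$, then $udv\in\dd(A)$ for every $u\T v:\1\to A\T A$. In particular, $\dd(A)$ is a two-sided ideal of $\Hom(\1,A)$.
\end{lemma}

\begin{proof}
The defining equation is additive in $d$ and in $p\T q\T r$. Substituting $vx$ for $x$ gives $udvx=up\,E(qv\,x\,r)$.
\end{proof}

\begin{theorem}\label{th:criterion}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $1\in\dd(A)$.
\item The centre $Z(A)$ is separable and $A$ is Azumaya over it.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z=Z(A)$. Assume (i), and choose $p\T q\T r$ with
\begin{equation}\label{eq:dualbasis}
x=p\,E(qxr).
\end{equation}
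Put $u\T v:=paq\T rb$, so that $uxv=x$. If $z$ is a variable in $Z$, then
$$zu\T v=p(za)q\T rb=paq\T r(bz)=u\T vz.$$
Consider $E(u)\T E(v):\1\to Z\T Z$. Since $E$ is $Z$-linear, we get $zE(u)\T E(v)=E(u)\T E(v)z$. Moreover,
$$E(u)E(v)=a_1\,u(b_1a_2)v\,b_2=a_1b_1a_2b_2=1.$$
Hence $Z$ is separable. By Remark~\ref{rem:basechange}, we may replace $\K$ by $\M Z$ and assume that $A$ is central, with $E=\eta\varphi$.

Next we show that $A$ is dualizable. Let $W=A\T A$ and consider
$$p\T(q\T r):\1\to A\T W\qquad\text{and}\qquad W\T A\to\1,\quad (y\T z)\T x\mapsto\varphi(yxz).$$
Equation~\eqref{eq:dualbasis} says that the zigzag composite $A\to A\T W\T A\to A$ is the identity. The other zigzag composite $W\to W$ is therefore idempotent, and its image is a dual $A^\vee$ of $A$. The projection $\pi:W\to A^\vee$ is the morphism induced by the pairing above. Now the split epimorphism $1\T\pi:A\T W\to A\T A^\vee$ is the composite of
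$$A\T W\longrightarrow A\T A^{\op},\qquad t\T y\T z\longmapsto tay\T zb,$$
with $\Theta$, because $tay\,x\,zb=t\,\varphi(yxz)$. It follows that $\Theta$ has a section $s_0$ in $\K$.

The algebra $B=A\T A^{\op}$ is separable, with separability element $\alpha\T\beta=(a_1\T b_2)\T(b_1\T a_2)$ and associated idempotent $E\T E$. Define
$$s_1(g)=\alpha\,s_0(\Theta(\beta)g)\qquad\text{and}\qquad s(g)=s_1(g\,\Theta(\alpha))\,\beta,$$
where $g$ is a variable in $\underline{\End}(A)$. By~\eqref{eq:sep} for $B$, the morphism $s_1$ is a left $B$-linear section of $\Theta$, and $s$ is a section which is $B$-linear on both sides. Let $c:\1\to B$ be the image under $s$ of the unit of $\underline{\End}(A)$. Then
$$yc=s\Theta(y)=cy$$
for a variable $y$ in $B$. By Lemma~\ref{lem:centre}, $c=(E\T E)c=\lambda\eta_B$, where $\lambda=(\varphi\T\varphi)c\in\End(\1)$. Applying $\Theta$ shows that $\lambda$ acts as the identity on $A$, hence also on its summand $\1$. So $\lambda=1$ and $s\Theta=1_B$. Thus $\Theta$ is an isomorphism, proving (ii).

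Conversely, assume (ii) and work in $\M Z$. Let $p\T\xi$ be the coevaluation of $A$, and put $p\T q\T r:=p\T\Theta^{-1}(1\T\xi)$. Then $pE(qxr)=p\,\xi(x)=x$. Lifting along the split epimorphism $A^{\T3}\to A^{\T_Z3}$ gives~\eqref{eq:dualbasis} in $\K$.
\end{proof}

\section{Orthogonality Relations}

We first treat rings, and then adapt the argument to arbitrary algebras.

\begin{definition}(\cite[Def.3.1]{bdeg}, \cite[\S3]{pauwels}).
The \emph{splitting tower} of a separable ring $A$ starts with $A^{[0]}=\1$ and $A^{[1]}=A$. It continues by splitting off the multiplication,
$$A^{[n]}\T_{A^{[n-1]}}A^{[n]}\cong A^{[n]}\times A^{[n+1]}.$$
The ring $A$ has \emph{finite degree} if $A^{[n]}=0$ for some $n$. By~\cite[Prop.3.5(a)]{pauwels}, there is an isomorphism of $A^{[n]}$-algebras
\begin{equation}\label{eq:split}
A^{[n]}\T A\cong (A^{[n]})^{\times n}\times A^{[n+1]}.
\end{equation}
\end{definition}

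\begin{proposition}\label{prop:orthcomm}
Let $A$ be a separable ring and $n\geq1$. There is a morphism $m:A^{\T n}\T A^{\T n}\to A^{[n]}$ such that
$$m(1\T\sigma)e^{(n)}=\delta_{1,\sigma}\qquad\text{in }\Hom(\1,A^{[n]})$$
for every $\sigma\in S_n$.
\end{proposition}

\begin{proof}
The first $n$ projections in~\eqref{eq:split} restrict to ring morphisms $\alpha_1,\dots,\alpha_n:A\to A^{[n]}$. We claim that $\alpha_i(a)\alpha_j(b)=\delta_{i,j}$; compare~\cite[Lem.2.2]{pauwels}. For $i=j$, this follows from $ab=1$. For $i\neq j$, let $y\T x:\1\to A^{[n]}\T A$ be the idempotent of the $i$-th factor, so that $y\alpha_i(x)=1$ and $y\alpha_j(x)=0$. Then
$$\alpha_i(a)\alpha_j(b)=y\,\alpha_i(xa)\alpha_j(b)=y\,\alpha_i(a)\alpha_j(bx)=0.$$
Now let $m$ send $x_1\T\dots\T x_n\T y_1\T\dots\T y_n$ to $\prod_i\alpha_i(x_iy_i)$. We find
$$m(1\T\sigma)e^{(n)}=\prod_i\alpha_{\sigma(i)}(a_{\sigma(i)})\,\alpha_i(b_{\sigma(i)})=\prod_i\delta_{\sigma(i),i}=\delta_{1,\sigma}.$$
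\end{proof}

\begin{proposition}\label{prop:orth}
Let $A$ be a separable algebra and $n\geq1$. There is a morphism $m:A^{\T n}\T A^{\T n}\to A$ such that
$$m(1\T\sigma)e^{(n)}\equiv\delta_{1,\sigma}\pmod{\dd(A)}$$
for every $\sigma\in S_n$.
\end{proposition}

\begin{proof}
Let $m$ send $x_1\T\dots\T x_n\T y_1\T\dots\T y_n$ to $x_1\cdots x_n\,y_n\cdots y_1$. The morphism to be computed is
$$T_\sigma=a_1a_2\cdots a_n\,b_{\sigma(n)}\cdots b_{\sigma(2)}b_{\sigma(1)}.$$
Repeated use of $ab=1$ gives $T_1=1$. We prove by induction on $n$ that $T_\sigma\in\dd(A)$ for $\sigma\neq1$. There is nothing to prove for $n=1$.

If $\sigma(1)=1$, then $T_\sigma=a_1T_{\sigma'}b_1$, where $\sigma'\neq1$ is the restriction of $\sigma$ to $\{2,\dots,n\}$. The induction hypothesis and Lemma~\ref{lem:ideal} apply.

Otherwise, $\sigma(1)=j$ and $\sigma(i)=1$ for some $i,j>1$. The product $T_\sigma x$ ends in $b_jx$. By~\eqref{eq:sep} for the $j$-th copy of $e$, we can move $x$ to the left of $a_j$, where it lies between $a_1$ and $b_1$:
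$$T_\sigma x=a_1\,\underbrace{a_2\cdots a_{j-1}}_{q}\;x\;\underbrace{a_j\cdots a_n\,b_{\sigma(n)}\cdots b_{\sigma(i+1)}}_{r}\;b_1\;\underbrace{b_{\sigma(i-1)}\cdots b_{\sigma(1)}}_{p}.$$
Empty products are read as $1$. The morphism $p\T q\T r:\1\to A^{\T3}$ involves only the copies $2,\dots,n$ of $e$. Hence $T_\sigma x=E(qxr)\,p=p\,E(qxr)$, and $T_\sigma\in\dd(A)$.
\end{proof}

To apply these relations, we need a combination of the morphisms $(1\T\sigma)e^{(n)}$ that vanishes. In completed categories it will only vanish approximately, in the following sense.

\begin{definition}\label{def:moderate}
An element $f\in\Z[S_n]$ is \emph{monic} if the identity permutation has coefficient $1$ in $f$. A morphism $g:\1\to W$ is \emph{small} if $1_X-h(g\T1_X)$ is invertible for every object $X$ and every morphism $h:W\T X\to X$. We say $\K$ is \emph{moderate} if for every morphism $u:\1\to X\T Y$, there exist $n\geq1$ and a monic $f\in\Z[S_n]$ such that $(1\T f)u^{(n)}$ is small.
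\end{definition}

\begin{theorem}\label{th:moderate}
Let $A$ be a separable algebra in a moderate category $\K$. Then $Z(A)$ is a separable ring of finite degree, and $A$ is Azumaya over $Z(A)$.
\end{theorem}

\begin{proof}
Choose a monic $f\in\Z[S_n]$ such that $g=(1\T f)e^{(n)}$ is small. By Proposition~\ref{prop:orth}, $mg=1-d$ for some $d\in\dd(A)$. With $h=\mu(m\T1_A)$, the invertible morphism $1_A-h(g\T1_A)$ is left multiplication by $d$. So $dd'=1$ for some $d':\1\to A$, and $1\in\dd(A)$ by Lemma~\ref{lem:ideal}. Theorem~\ref{th:criterion} shows that $Z(A)$ is separable and $A$ is Azumaya over it.

For the degree, we may replace $A$ by $Z(A)$ and assume it is a ring. Choose $f$ and $g$ as before, and take $m$ from Proposition~\ref{prop:orthcomm}. Then $mg$ is the unit of $A^{[n]}$. With $h=\mu(m\T1)$, the endomorphism $1-h(g\T1)$ of $A^{[n]}$ is both zero and invertible. Hence $A^{[n]}=0$.
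\end{proof}

\section{Schur-Finite Objects}

\begin{definition}
For an object $X$ of $\K$, let $\Ann_n(X)\subset\Z[S_n]$ be the two-sided ideal of elements acting as zero on $X^{\T n}$. We call $X$ \emph{Schur-finite} if $\Ann_n(X)$ contains a monic element for some $n\geq 1$.
\end{definition}

Note that $\Ann_n(X)\subset\Ann_{n+1}(X)$. If $\K$ is $\mathbb Q$-linear, this definition agrees with the usual one from~\cite{deligne,mazza}. Additive symmetric monoidal functors preserve Schur-finite objects.

\begin{lemma}\label{lem:simple}
Let $p$ be a prime and $c\geq1$. For some $n\geq1$, there is a simple $\F_p[S_n]$-module of dimension greater than $c^n$.
\end{lemma}

\begin{proof}
Consider the partition $\lambda=((p-1)m,(p-1)(m-1),\dots,p-1)$ of $n=(p-1)m(m+1)/2$. A box with leg length $\ell$ has arm length $(p-1)(\ell+1)-t$ for some $1\leq t\leq p-1$. Its hook length is $p(\ell+1)-t$, which is prime to $p$ and less than $pm$. By the hook length formula, the dimension of the Specht module of $\lambda$ is divisible by the full power of $p$ in $n!$. An absolutely irreducible representation with this property remains irreducible modulo $p$, see~\cite[\S16.4]{serre}. The dimension is at least
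$$\frac{n!}{(pm)^n}\geq\Big(\frac{n}{3pm}\Big)^n,$$
which exceeds $c^n$ when $m$ is large.
\end{proof}

\begin{proposition}\label{prop:growth}
For an object $X$ of $\K$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ is Schur-finite.
\item There is $c\geq1$ such that, for all $n$, the abelian group $\Z[S_n]/\Ann_n(X)$ is generated by at most $c^n$ elements.
\item There are $c\geq1$ and two-sided ideals $J_n\subset\Z[S_n]$ such that, for all $n$, the abelian group $\Z[S_n]/J_n$ is generated by at most $c^n$ elements and some power of $J_n$ lies in $\Ann_n(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i)$\Rightarrow$(ii), we follow~\cite{latyshev}. Let $f\in\Ann_d(X)$ be monic. Suppose $\sigma\in S_n$ has a decreasing subsequence $\sigma(i_1)>\dots>\sigma(i_d)$, where $i_1<\dots<i_d$. The copy of $f$ which permutes $\{i_1,\dots,i_d\}$ lies in $\Ann_n(X)$. Modulo $\Ann_n(X)$, therefore, $\sigma$ is an integral combination of permutations $\sigma\tau$, with $\tau\neq1$ supported on $\{i_1,\dots,i_d\}$. All of these precede $\sigma$ in lexicographic order. By induction, the quotient is generated by the permutations with no decreasing subsequence of length $d$. Given such a permutation, colour each position by the length of the longest decreasing subsequence ending there. The permutation is increasing on each colour, so it is determined by the colouring of its positions and the induced colouring of its values. There are thus at most $d^{2n}$ of them.

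The implication (ii)$\Rightarrow$(iii) is trivial. Assume (iii). The coefficients of the identity in the elements of $\bigcup_n\Ann_n(X)$ form an ideal of $\Z$. If (i) fails, this ideal lies in $p\Z$ for some prime $p$. Multiplying by permutations, we see that $\Ann_n(X)\subset p\Z[S_n]$ for all $n$. The image of $J_n$ in $\F_p[S_n]$ is then nilpotent, so it annihilates every simple module. Each simple $\F_p[S_n]$-module is therefore a quotient of $\Z[S_n]/J_n$ and has dimension at most $c^n$. This contradicts Lemma~\ref{lem:simple}.
\end{proof}

A subgroup of an abelian group with $r$ generators can be generated by $r$ elements. To verify (ii), it is therefore enough to find a subgroup of $\End(X^{\T n})$ with at most $c^n$ generators which contains all the permutations.

\begin{corollary}\label{cor:sums}
Invertible objects are Schur-finite. Direct summands, finite direct sums and tensor products of Schur-finite objects are Schur-finite.
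\end{corollary}

\begin{proof}
If $X$ is invertible, then $\End(X^{\T3})\cong\End(\1)$ is commutative. The $3$-cycle is a commutator, so $1-(123)\in\Ann_3(X)$. The claim for summands follows from $\Ann_n(X\oplus Y)\subset\Ann_n(X)$.

Suppose $X$ and $Y$ satisfy (ii) with constant $c$. A permutation $\sigma$ acts on $(X\T Y)^{\T n}\cong X^{\T n}\T Y^{\T n}$ as $\sigma\T\sigma$, so $X\T Y$ satisfies (ii) with constant $c^2$. The object $(X\oplus Y)^{\T n}$ is a sum of $2^n$ objects, each of which a shuffle identifies with some $X^{\T i}\T Y^{\T(n-i)}$. A permutation acts by a matrix whose entries are zero or of the form $\tau\T\tau'$, with $\tau\in S_i$ and $\tau'\in S_{n-i}$. Hence $X\oplus Y$ satisfies (ii) with constant $4c$.
\end{proof}

\begin{proposition}\label{prop:thick}
Let $\K=\ho\cat C$ for a stable symmetric monoidal $\infty$-category $\cat C$. The Schur-finite objects form a thick subcategory of $\K$. In particular, every perfect module over a commutative ring spectrum is Schur-finite.
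\end{proposition}

\begin{proof}
Corollary~\ref{cor:sums} takes care of summands, and of shifts because $\Sigma^{\pm1}\1$ is invertible. Let $X'\to X\to X''$ be a cofibre sequence with $X'$ and $X''$ Schur-finite, and put $J_n=\Ann_n(X'\oplus X'')$. By Corollary~\ref{cor:sums} and Proposition~\ref{prop:growth}, it suffices to show that $J_n^{n+1}\subset\Ann_n(X)$.

Regard $X'\to X$ as a filtered object with two steps. Its $n$-th power for the Day convolution is an $S_n$-equivariant filtration
$$0=F_{-1}\to F_0\to\dots\to F_n=X^{\T n}.$$
The associated graded functor is symmetric monoidal~\cite[\S3.2]{lurie}. So the sum of the cofibres $F_i/F_{i-1}$ is equivariantly isomorphic to $(X'\oplus X'')^{\T n}$, and $J_n$ annihilates each of them.

We show by induction on $i\geq-1$ that $J_n^{i+1}$ annihilates $F_i$ in $\K$. Let $i\geq 0$ and $f\in J_n$. The composite of $f:F_i\to F_i$ with $F_i\to F_i/F_{i-1}$ is zero. Hence $f=\iota g$ for some $g:F_i\to F_{i-1}$, where $\iota:F_{i-1}\to F_i$ is the structure map. For $f'\in J_n^i$, we get $f'\circ f=f'\iota g=\iota f'g=0$, as required.
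\end{proof}

\begin{example}\label{ex:generators}
A representation of dimension $d$ of a group scheme is Schur-finite, since the antisymmetrizer in $\Z[S_{d+1}]$ is monic. So is its image in the derived or stable category.

Let $G$ be a finite group and $S$ a finite $G$-set. Then $\Sigma^\infty_+S$ is Schur-finite in genuine $G$-spectra. Indeed, a permutation acts on $\Sigma^\infty_+S^n$ as a sum of morphisms, each of which is the projection to an orbit $O\subset S^n$ followed by a $G$-map $O\to S^n$. There are at most $|S|^{2n}$ morphisms of this kind.
\end{example}

\section{Auslander--Goldman Theory in Stable Homotopy Theories}

By a \emph{stable homotopy theory} we mean a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. We call it moderate if its homotopy category is.

\begin{proposition}\label{prop:moderate}
Let $\cat D$ be a stable homotopy theory with compact unit, generated by compact Schur-finite objects. Then $\cat D$ is moderate. More generally, so is its Bousfield localization $L_H\cat D$ at any algebra $H$ in $\ho\cat D$.
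\end{proposition}

\begin{proof}
The first statement is the case $H=\1$. Write $L=L_H$, and let $\iota:\1\to H$ be the unit. In this proof $\T$ is the tensor product of $\cat D$, so that of $L\cat D$ is $L(-\T-)$. The functor $H\T-$ inverts the maps $X\to LX$ and is conservative on $L\cat D$.

Let $X,Y\in L\cat D$ and let $u:\1\to L(X\T Y)$ be a morphism. Since $\1$ is compact and $Y$ is a filtered colimit of compact objects of $\cat D$, the morphism
$$\iota\T u:\1\longrightarrow H\T L(X\T Y)\cong H\T X\T Y$$
factors through $H\T X\T P$ for some $P\to Y$ with $P$ compact. By Proposition~\ref{prop:thick}, there is a monic $f\in\Ann_n(P)$ for some $n$. Let
$$g:\1\longrightarrow W:=L(X^{\T n}\T Y^{\T n})$$
be the morphism $(1\T f)u^{(n)}$ formed in $L\cat D$. Under the isomorphism $H^{\T n}\T W\cong H^{\T n}\T X^{\T n}\T Y^{\T n}$, the morphism $\iota^{\T n}\T g$ is obtained from $(\iota\T u)^{\T n}$ by shuffling and applying $f$ to $Y^{\T n}$. It vanishes, because $f$ annihilates $P^{\T n}$. Multiplying the factors $H$ gives $\iota\T g=0$, and therefore
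$$1_H\T g=(\mu_H\T1_W)(1_H\T\iota\T g)=0.$$
Consequently $H\T-$ takes every endomorphism $1-h(g\T1)$ as in Definition~\ref{def:moderate} to an identity. By conservativity, $g$ is small.
\end{proof}

\begin{lemma}\label{lem:conservative}
Let $F:\K\to\cat L$ be a conservative additive symmetric monoidal functor. If $\cat L$ is moderate, so is $\K$.
\end{lemma}

\begin{proof}
The functor $F$ takes $(1\T f)u^{(n)}$ to $(1\T f)F(u)^{(n)}$. Since $F$ reflects isomorphisms, a morphism $g$ is small whenever $F(g)$ is.
\end{proof}

\begin{theorem}\label{th:main}
Let $\cat C$ be one of the following stable homotopy theories.
\begin{enumerate}[label=(\alph*)]
\item Modules over an $\mathbb E_\infty$-ring spectrum.
\item Modules over an $\mathbb E_\infty$-algebra in genuine $G$-spectra, for a finite group $G$.
\item The stable module category of a finite group scheme over a field.
\item The Bousfield localization of one of these at an algebra in its homotopy category.
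\item Quasi-coherent sheaves on a quasi-compact scheme or algebraic stack, classical or spectral.
\end{enumerate}
Then the centre of every separable algebra $A$ in $\cat C$ is separable of finite degree, and $A$ is Azumaya over it.
\end{theorem}

\begin{proof}
In cases (a), (b) and (c), the unit is compact. Compact generators are given respectively by the unit, by the free modules on the orbits $\Sigma^\infty_+G/K$, and by the finite-dimensional representations. These are Schur-finite by Corollary~\ref{cor:sums} and Example~\ref{ex:generators}. So the categories in (a)--(d) are moderate by Proposition~\ref{prop:moderate}. In case (e), pullback to an affine atlas is a conservative functor to a category as in (a), and Lemma~\ref{lem:conservative} applies. Now use Theorem~\ref{th:moderate}.
\end{proof}

\begin{example}
Case (d) contains the $K(n)$-local and $T(n)$-local modules over any $\mathbb E_\infty$-ring $R$, since $K(n)$ and $T(n)$ can be taken to be ring spectra. It also contains the complete $R$-modules for a finitely generated ideal of $\pi_0R$. For these, one localizes at the endomorphism algebra of a Koszul complex.
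\end{example}

\begin{corollary}\label{cor:degree}
In each category of Theorem~\ref{th:main}, every separable ring has finite degree, and every central separable algebra is dualizable. \qed
\end{corollary}

All eight families in~\cite[Th.B]{np} are covered by Theorem~\ref{th:main}. The rings of infinite degree left aside in that classification therefore do not exist.

\begin{remark}
Conversely, an Azumaya algebra whose unit has a retraction is separable~\cite[Th.D]{ramzi}. Moreover, a separable algebra $A$ over a separable ring $Z$ is separable, because $A\T_ZA$ is a bimodule summand of $A\T A$. In the categories of Theorem~\ref{th:main}, the separable algebras are thus exactly the Azumaya algebras with split unit over separable rings. For the derived category of a noetherian scheme, for instance, the separable rings were determined by Neeman~\cite[Th.7.10]{neeman}, and we obtain a description of the noncommutative separable monoids as well.
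\end{remark}

\begin{corollary}\label{cor:limits}
Let $\cat C=\lim_i\cat C_i$ be a limit of moderate stable homotopy theories, such as the quasi-coherent sheaves on a spectral prestack. Then the centre of every separable algebra $A$ in $\cat C$ is separable, and $A$ is Azumaya over it.
\end{corollary}

\begin{proof}
Let $Z=Z(A)$, and write $A_i$ and $Z_i$ for the images in $\cat C_i$. Since $Z$ is the image of the idempotent $E$, we have $Z_i=Z(A_i)$. By Theorem~\ref{th:moderate}, each $Z_i$ is a homotopy commutative separable $\mathbb E_1$-algebra. Taking the limit of the equivalences in Remark~\ref{rem:infty}, we see that $Z$ lifts to an $\mathbb E_\infty$-algebra with separable components. By~\cite[\S6]{np}, an $\mathbb E_\infty$-algebra in a limit is separable as soon as its components are. So $Z$ is separable.

Finally, $\Mod_Z(\cat C)\simeq\lim_i\Mod_{Z_i}(\cat C_i)$, see~\cite[\S2]{np}. Dualizable objects and equivalences in a limit are detected componentwise. As each $A_i$ is Azumaya over $Z_i$, the algebra $A$ is Azumaya over $Z$.
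\end{proof}

The degree need not be finite in this generality, as the examples of~\cite{gomez} show.

\section{Some Counterexamples}

Fix a field $k$. We start from a matrix algebra whose separability element is built from a nilpotent matrix of trace one. We then pass to a subcategory in which the algebra remains separable and dualizable, but which lacks the morphisms that the Auslander--Goldman theorems would provide. Rigid categories having nilpotent endomorphisms of nonzero trace are well known, see~\cite{deligneSt}. The one below is a variant of the dotted oriented Brauer categories of~\cite{bcnr}.

\begin{definition}
Consider the $k$-linear category whose objects are words in two letters $V$ and $V^\vee$. Its morphism spaces have as a basis the oriented Brauer diagrams, that is, the pairings of letters compatible with orientation, in which each strand is either \emph{plain} or carries one \emph{dot}. Diagrams are composed by stacking. The result is zero if a strand or closed loop acquires two or more dots, or if a plain closed loop appears. Closed loops with exactly one dot are erased. Composition is associative, because both composites of three diagrams are given by applying this rule to the threefold stack. Juxtaposition makes this a rigid symmetric monoidal category.

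We write $\cat B$ for the idempotent completion of its additive envelope. The dotted strand is an endomorphism $\rho$ of $V$, and
$$\rho^2=0,\qquad\tr(\rho)=1,\qquad\tr(1_V)=0.$$
\end{definition}

\begin{notation}\label{not:graphs}
Let $M=V\T V^\vee$ be the endomorphism algebra of $V$, with trace $\tr:M\to\1$. We draw a strand joining the $i$-th factor $V^\vee$ of $M^{\T n}$ to the $j$-th factor $V$ as an edge $i\to j$. A basis of $\Hom(\1,M^{\T n})$ then consists of the \emph{graphs} on $\{1,\dots,n\}$ which are disjoint unions of oriented cycles, with each edge plain or dotted. The unit of $M$ is a plain $1$-cycle.

Multiplying factor $i$ by factor $j$ on the right joins the edge entering $j$ to the edge leaving $i$. It also merges $i$ and $j$ into one vertex, which keeps the entrance of $i$ and the exit of $j$. Applying $\tr$ to factor $i$ joins the edge entering $i$ to the edge leaving $i$, and deletes the vertex. In both operations, one of two things happens.
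\begin{enumerate}[label=(J\arabic*)]
\item Two distinct edges are joined. The result is zero, or the number of plain edges drops by one.
\item One edge is closed into a loop. The result is zero, or that edge was dotted and is erased.
\end{enumerate}

Let $e_M:\1\to M\T M$ be the $2$-cycle with $1\to2$ dotted and $2\to1$ plain. In matrix notation, $e_M=\sum_{k,l}e_{kl}\rho\T e_{lk}$. It satisfies~\eqref{eq:sep}: multiplication closes the dotted edge and leaves the unit, while $x$ slides along the plain edge. The associated idempotent is $x\mapsto\tr(\rho x)1$.
\end{notation}

\begin{definition}
For $N\in\{1,2\}$, consider the algebra $A=M^{\times N}=M\T k^N$ in $\cat B$. Write $\delta_s$ for the primitive idempotents of $k^N$. Then $A$ has the separability element
$$e=e_M\T\sum_s\delta_s\T\delta_s,$$
and we let $\tr:A\to\1$ be the sum of the traces of the factors.

Consider the category whose objects are the formal words in $A$ and $A^\vee$. Its morphisms are the morphisms of $\cat B$ obtained by linear combinations, composition and tensor product from identities, symmetries, the evaluation and coevaluation of $A$, and the four morphisms $\mu$, $\eta$, $e$ and $\tr$. We write $\K_N$ for the idempotent completion of its additive envelope.
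\end{definition}

The category $\K_N$ is rigid, it has a faithful symmetric monoidal functor to $\cat B$, and $A$ is a separable algebra in $\K_N$. We need an upper bound for $\Hom_{\K_N}(\1,A^{\T n})$.

\begin{definition}
Let $\gamma$ be a graph on $\{1,\dots,n\}$, and let $\Pi$ be a partition of its vertices into \emph{blocks}, each a union of cycles. The pair $(\gamma,\Pi)$ defines a morphism
$$\gamma\T\sum_{s}\delta_{s(1)}\T\dots\T\delta_{s(n)}:\ \1\longrightarrow A^{\T n}$$
in $\cat B$, where $s$ runs over the functions to $\{1,\dots,N\}$ which are constant on blocks. A block has \emph{type I} if it is a single cycle with exactly one plain edge. It has \emph{type II} if all its edges are dotted. We write $W_n\subset\Hom_{\cat B}(\1,A^{\T n})$ for the span of the pairs $(\gamma,\Pi)$ in which every block has type I or II.
\end{definition}

\begin{lemma}\label{lem:bound}
We have $\Hom_{\K_N}(\1,A^{\T n})\subset W_n$ for all $n\geq0$.
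\end{lemma}

\begin{proof}
Let $\omega:A\T A\to\1$ send $y\T z$ to the categorical trace of $x\mapsto yxz$. In terms of the components in $M$, we have $\omega(y\T z)=\sum_s\tr(y_s)\tr(z_s)$.

We claim that $\Hom_{\K_N}(\1,A^{\T n})$ is spanned by morphisms obtained from tensor products of copies of $e$ and $\eta$ by permuting factors and applying $\mu$, $\tr$ and $\omega$. By coherence for rigid symmetric monoidal categories~\cite{kl}, it is spanned by string diagrams with boxes $\mu$, $\eta$, $e$ and $\tr$. Each output of a box is wired to an input of a box or to one of the $n$ outer ends. Closed wires contribute only scalars. The boxes $e$ and $\eta$ have no input and $\tr$ has no output, so an oriented circuit passes only through boxes $\mu$. Since $\mu$ has a single output, distinct circuits are disjoint and no wire leaves a circuit. A circuit takes the trace of a composite of left and right multiplications. It can therefore be replaced by $\omega(y\T z)$, where $y$ and $z$ are the products, possibly empty, of the wires entering it on the left and on the right. The resulting diagram has no circuits, which proves the claim.

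The morphisms $e$ and $\eta$ consist of one block of type I, and the spaces $W_n$ are closed under tensor products and permutations. It remains to check that they are closed under $\tr$, $\omega$ and $\mu$. These act on graphs as in Notation~\ref{not:graphs}. In addition, $\mu$ and $\omega$ merge the blocks of their two arguments, and a block which becomes empty contributes the scalar $N$. We may assume the result is nonzero.

First apply $\tr$ to a vertex. A block of type II remains of type II or becomes empty. If the block has type I, it has at least two vertices, since a plain loop gives zero. We are then in case (J1), and the block acquires type II. So after applying $\tr$, the block has no plain edge. The operation $\omega$ applies $\tr$ twice and merges the blocks concerned, so the merged block has no plain edge either.

Now apply $\mu$ to two vertices in different blocks. We are in case (J1). If both blocks have type I, their two cycles merge into a single cycle with one plain edge, which has type I. Otherwise the two blocks have at most one plain edge in total, and the merged block has type II.

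Finally, apply $\mu$ to two vertices in the same block. A block of type II keeps its type. A block of type I acquires type II in case (J1). In case (J2), a dotted edge of its cycle is contracted, and it keeps type I.
\end{proof}

\begin{theorem}\label{th:counter}
Let $\cat C_N$ be the stable symmetric monoidal $\infty$-category of bounded complexes in $\K_N$, up to chain homotopy equivalence. Every object of $\cat C_N$ is dualizable, and $A$ is a separable algebra in $\cat C_N$.
\begin{enumerate}[label=(\alph*)]
\item For $N=1$, the algebra $A$ is central but not Azumaya.
\item For $N=2$, the centre of $A$ is not separable.
\end{enumerate}
Statements (a) and (b) also hold in the stable homotopy theories $\operatorname{Ind}(\cat C_N)$.
\end{theorem}

\begin{proof}
The rigid category $\K_N$ generates $\cat C_N$ under shifts and cones, so every object of $\cat C_N$ is dualizable. The embeddings $\K_N\subset\ho\cat C_N\subset\ho\operatorname{Ind}(\cat C_N)$ are fully faithful and symmetric monoidal. It is therefore enough to prove (a) and (b) in $\K_N$.

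For (a), the morphism $\rho=(\tr\T1)e:\1\to A$ lies in $\K_1$, hence so does $\varphi(x)=\tr(\rho x)$. We have $E=\eta\varphi$ and $\varphi\eta=1$, so $A$ is central. In $\cat B$, the morphism $\Theta$ is a permutation of the factors of $V\T V^\vee\T V\T V^\vee$, and is thus an isomorphism. It takes the $2$-cycle $t=\sum_{k,l}e_{kl}\T e_{lk}$ with two plain edges to the morphism $\1\to A\T A^\vee$ adjoint to $\eta\tr:A\to A$. The latter lies in $\K_1$. If $\Theta$ were invertible in $\K_1$, then $t$ would lie in $\K_1$, and hence in $W_2$ by Lemma~\ref{lem:bound}. But $W_2$ is spanned by basis graphs having at most one plain edge in each cycle. So $A$ is not Azumaya.

For (b), the image of $Z(A)$ in $\cat B$ is the subring $\1\times\1\subset M\times M$. Its only separability element is
$$\varepsilon=\gamma_0\T(\delta_1\T\delta_1+\delta_2\T\delta_2),$$
where $\gamma_0$ is the graph with two plain $1$-cycles. If $Z(A)$ were separable in $\K_2$, then $\varepsilon$ would lie in $W_2$ by Lemma~\ref{lem:bound}. The only partition of $\gamma_0$ into blocks of type I or II separates the two vertices. So the coefficient of $\gamma_0$ in an element of $W_2$ is a multiple of $(\delta_1+\delta_2)\T(\delta_1+\delta_2)$. This excludes $\varepsilon$.
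\end{proof}

\begin{remark}
In a general category, a central separable algebra need not even be dualizable. Let $\K$ be the category of sequences of finite-dimensional complex normed spaces and uniformly bounded sequences of linear maps, with the termwise projective tensor product. Let $A=(M_n(\mathbb C))_{n\geq1}$, with the operator norms. The Haar averages $\int_{U(n)}u\T u^{-1}\,du$ have norm at most one and form a separability element. The idempotent $E$ is given by the normalized traces, so $A$ is central. If $A$ were dualizable, in $\K$ or in its category of bounded complexes, evaluation at each $n$ would show that its dimension is the sequence $(n^2)_n$. This sequence does not belong to $\End(\1)=\ell^\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. \textbf{97} (1960), 367--409.

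\bibitem{brs} A.~Baker, B.~Richter and M.~Szymik, \emph{Brauer groups for commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{216} (2012), 2361--2376.

\bibitem{bsep} P.~Balmer, \emph{Separability and triangulated categories}, Adv. Math. \textbf{226} (2011), 4352--4372.

\bibitem{bdeg} P.~Balmer, \emph{Splitting tower and degree of tt-rings}, Algebra Number Theory \textbf{8} (2014), 767--779.

\bibitem{bds} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, \emph{Restriction to finite-index subgroups as \'etale extensions in topology, KK-theory and geometry}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{bcnr} J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds, \emph{A basis theorem for the affine oriented Brauer category and its cyclotomic quotients}, Quantum Topol. \textbf{8} (2017), 75--112.

\bibitem{deligne} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

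\bibitem{deligneSt} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem{gomez} J.~O.~G\'omez, \emph{A family of infinite degree tt-rings}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem{hszz} X.~Huang, G.~Sun, E.~Zhang and J.~J.~Zhang, \emph{Introduction to separable simplicial algebras}, arXiv:2610.38229.

\bibitem{kl} G.~M.~Kelly and M.~L.~Laplaza, \emph{Coherence for compact closed categories}, J. Pure Appl. Algebra \textbf{19} (1980), 193--213.

\bibitem{latyshev} V.~N.~Latyshev, \emph{On Regev's theorem on identities in a tensor product of PI-algebras}, Uspekhi Mat. Nauk \textbf{27} (1972), 213--214.

\bibitem{lurie} J.~Lurie, \emph{Rotation invariance in algebraic K-theory}, preprint, 2015.

\bibitem{mazza} C.~Mazza, \emph{Schur functors and motives}, K-Theory \textbf{33} (2004), 89--106.

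\bibitem{np} N.~Naumann and L.~Pol, \emph{Separable commutative algebras and Galois theory in stable homotopy theories}, Adv. Math. \textbf{449} (2024); arXiv:2305.01259.

\bibitem{neeman} A.~Neeman, \emph{Separable monoids in $D_{qc}(X)$}, J. Reine Angew. Math. \textbf{738} (2018), 237--280.

\bibitem{pauwels} B.~Pauwels, \emph{Quasi-Galois theory in symmetric monoidal categories}, Algebra Number Theory \textbf{11} (2017), 1891--1920. Numbering follows the arXiv version of September 2016.

\bibitem{ramzi} M.~Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.

\bibitem{regev} A.~Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. \textbf{11} (1972), 131--152.

\bibitem{rognes} J.~Rognes, \emph{Galois extensions of structured ring spectra. Stably dualizable groups}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem{schelter} W.~Schelter, \emph{Azumaya algebras and Artin's theorem}, J. Algebra \textbf{46} (1977), 303--304.

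\bibitem{serre} J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\end{thebibliography}

\end{document}
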